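\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\RG}{\mathbf{R}\Gamma_{\fa}}
\newcommand{\LL}{\mathbf{L}\Lambda^{\fa}}
\newcommand{\Cof}{\mathcal{M}(R,\fa)_{cof}}
\newenvironment{prf}[1][Proof]{\begin{proof}[\bf #1]}{\end{proof}}

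\begin{document}

\title{Cofiniteness through Countable Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian category; cofinite complex; cofinite module; cohomological dimension; direct product; local cohomology module.}

\begin{abstract}
Let $\fa$ be an ideal of a commutative noetherian ring $R$ with $\cd(\fa,R)\leq 1$, or $\dim(R/\fa)\leq 1$, or $\dim(R)\leq 2$. We give a short, elementary proof that the $\fa$-cofinite modules form an abelian category, that complexes with finitely generated homology have $\fa$-cofinite local cohomology, and that cofiniteness of a homologically left-bounded complex can be read off its homology. The case $\cd(\fa,R)\leq 1$ is settled by a diagonal argument in a countable product of copies of a module. One noetherian induction then covers all three cases.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $R$ is a commutative noetherian ring with identity, $\fa$ is an ideal of $R$, and $\mathcal{M}(R)$ is the category of $R$-modules. We write $\D(R)$ for the derived category and put $H^i(X)=H_{-i}(X)$. The subscript $\sqsubset$ means that $H^i(X)=0$ for $i\ll 0$, the subscript $\square$ that $H^i(X)=0$ for $|i|\gg 0$, and the superscript $f$ that every $H^i(X)$ is finitely generated.

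Following Hartshorne \cite{Ha1}, a module $M$ is called $\fa$-cofinite if it is $\fa$-torsion, that is, $\Supp_R(M)\subseteq\V(\fa)$, and all the modules $\Ext^i_R(R/\fa,M)$ are finitely generated. As in \cite{DFT1}, we use the same definition for complexes. Hartshorne's own definition for complexes, in the presence of a dualizing complex $D$, asks that $X\simeq\RHom_R(Y,\RG(D))$ with $Y\in\D^f(R)$. Three questions originate in his paper.

\begin{question}\label{1.1}
Do finitely generated modules have $\fa$-cofinite local cohomology modules $H^i_\fa(M)$?
\end{question}

\begin{question}\label{1.2}
Is the subcategory $\Cof$ of $\fa$-cofinite modules abelian, that is, closed under kernels and cokernels in $\mathcal{M}(R)$?
\end{question}

\begin{question}\label{1.3}
Are the $\fa$-cofinite complexes exactly those with $\fa$-cofinite homology modules?
\end{question}

All three have negative answers in general \cite[Section 3]{Ha1}. Divaani-Aazar, Faridian and Tousi \cite{DFT1} answered Question \ref{1.2} positively when $\cd(\fa,R)\leq 1$, where $\cd(\fa,M)=\sup\{i\mid H^i_\fa(M)\neq 0\}$. Combining this with results of \cite{Me2}, \cite{BN}, \cite{Me1} and \cite{BNS}, they treated complexes in the three cases below. We reprove their theorem in the following form.

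\begin{theorem}\label{1.4}
Suppose that $\cd(\fa,R)\leq 1$, or $\dim(R/\fa)\leq 1$, or $\dim(R)\leq 2$, or more generally that
\begin{equation}\tag{$*$}
\text{every prime ideal $\fq$ satisfies }\ \cd(\fa,R/\fq)\leq 1\ \text{ or }\ \dim R/(\fa+\fq)\leq 1.
\end{equation}
Then the following hold:
\begin{enumerate}
\item[(i)] $\Cof$ is an abelian subcategory of $\mathcal{M}(R)$.
\item[(ii)] $H^i_\fa(X)$ is $\fa$-cofinite for all $X\in\D^f(R)$ and all $i$.
\item[(iii)] A complex $X\in\D_\sqsubset(R)$ is $\fa$-cofinite if and only if every $H^i(X)$ is so.
\item[(iv)] If $R$ has a dualizing complex and $X\in\D(R)$ is $\fa$-cofinite in Hartshorne's sense, then every $H^i(X)$ is $\fa$-cofinite.
\end{enumerate}
\end{theorem}

In \cite{DFT1}, part (iii) is proved for bounded complexes over $\fa$-adically complete rings, and (iv) for $X\in\D_\sqsubset(R)$ with $\fa$ in the Jacobson radical. Yang and Shen \cite[Section 2]{YS} obtained (iii) in the three cases without completeness, assuming $X$ bounded when $\cd(\fa,R)\leq 1$. Condition $(*)$, imposed on minimal primes, is due to Bahmanpour \cite[Theorems 1 and 2]{Ba}, who deduced from it both (i) and the module case of (ii). So the contribution of this paper is mainly the proof.

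For $\cd(\fa,R)\leq 1$, the proof in \cite{DFT1} rests on the adic finiteness theorem of \cite{WW} and on the vanishing of local homology from \cite{GM}. The arguments of \cite{Ba} and \cite{YS} use the Tor criterion of \cite{DFT2}, which is itself proved by local homology. All three papers quote the case $\dim(R/\fa)\leq 1$ from the literature. Our proof of Theorem \ref{1.4} quotes no result on cofiniteness, and uses no completion, local homology, Koszul homology, attached primes or spectral sequences.

We show that under $(*)$ a torsion module $M$ is cofinite as soon as $\Hom_R(R/\fa,M)$ and $\Ext^1_R(R/\fa,M)$ are finitely generated; see Theorem \ref{2.5}. This criterion is known for $\dim(R/\fa)\leq 1$ by \cite[Theorem 2.3]{Me1} and \cite[Proposition 2.6]{BNS}, and for $\dim(R)\leq 2$ by \cite[Corollary 2.4]{NS}. The strategy of enlarging the annihilator by passing to $(0:_Mx)$ while making $M/xM$ small comes from \cite{Me1} and \cite{BNS}; here the descending chain condition alone makes $M/xM$ small. The criterion for $\cd(\fa,R)\leq 1$ is part of a question of Aghapournahr and Melkersson \cite[end of Section 3]{AM}. It follows from Lemma \ref{2.2}, which we have not found in the literature, although testing uniformity on a direct product is an old device; see \cite{Ch}.

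Theorem \ref{1.4} is proved in Sections 2 and 3. Section 4, which is not needed for it, recovers the results of \cite{DFT1} that involve completion.

\section{Question 1.2}

From now on, \emph{torsion} and \emph{cofinite} refer to $\fa$. Put $E^i(M):=\Ext^i_R(R/\fa,M)$, and call $M$ \emph{$n$-finite} if $E^i(M)$ is finitely generated for all $i\leq n$.

We need only textbook facts on local cohomology \cite{BS}. One has $H^n_\fa(L)=\varinjlim_k\Ext^n_R(R/\fa^k,L)$. This functor commutes with direct sums, vanishes on torsion modules for $n>0$, and is zero when $n$ exceeds the number of generators of $\fa$. It follows that, for any ideal $\fb$,
\begin{equation}\label{eq:cd}
\fb L=0\quad\Longrightarrow\quad \cd(\fa,L)\leq\cd(\fa,R/\fb).
\end{equation}
Indeed, if $L'$ is a syzygy of $L$ over $R/\fb$, then $H^n_\fa(L)\cong H^{n+1}_\fa(L')$ for $n>\cd(\fa,R/\fb)$, and one iterates.

The first lemma is well known; for (i) and (iv), see \cite[Proposition 1]{DM} and \cite[Corollary 3.4]{Me2}.

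\begin{lemma}\label{2.1}
Let $M$ be an $R$-module.
\begin{enumerate}
\item[(i)] If $M$ is $n$-finite and $N$ is a finitely generated torsion module, then $\Ext^i_R(N,M)$ is finitely generated for $i\leq n$.
\item[(ii)] If $f:M\to N$ is a homomorphism of $1$-finite modules, then $\ker f$ is $1$-finite.
\item[(iii)] If $K\subseteq M$ is a cofinite submodule, then $M$ is $n$-finite if and only if $M/K$ is.
\item[(iv)] If $M$ is torsion, $x\in\fa$, and $(0:_Mx)$ and $M/xM$ are cofinite, then $M$ is cofinite.
\end{enumerate}
\end{lemma}

\begin{prf}
(i): Induct on $i$. Filtering $N$ by the submodules $\fa^jN$, we may assume $\fa N=0$. An exact sequence $0\to N'\to(R/\fa)^t\to N\to 0$ then gives an exact sequence $\Ext^{i-1}_R(N',M)\to\Ext^i_R(N,M)\to E^i(M)^t$.

(ii): We have $E^0(\ker f)\subseteq E^0(M)$ and $E^0(\im f)\subseteq E^0(N)$, and $E^0(\im f)\to E^1(\ker f)\to E^1(M)$ is exact.

(iii): Use the exact sequence $E^i(K)\to E^i(M)\to E^i(M/K)\to E^{i+1}(K)$.

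(iv): The composite $E^i(M)\to E^i(xM)\to E^i(M)$ is multiplication by $x$, hence zero. The kernels of the two maps are quotients of $E^i(0:_Mx)$ and $E^{i-1}(M/xM)$. So $E^i(M)$ is finitely generated.
\end{prf}

The next lemma is the key step. In it, $M^\N$ is the direct product of countably many copies of $M$.

\begin{lemma}\label{2.2}
If $M$ is $(n-1)$-finite and $H^n_\fa(M^\N)=0$, then $M$ is $n$-finite.
\end{lemma}

\begin{prf}
For $k\geq 1$ there is an exact sequence
$$\Ext^{n-1}_R(\fa/\fa^k,M)\longrightarrow E^n(M)\xrightarrow{\ \rho_k\ }\Ext^n_R(R/\fa^k,M),$$
so $\ker\rho_k$ is finitely generated by Lemma \ref{2.1} (i). If $E^n(M)$ is not finitely generated, we can therefore choose, for every $k$, an element $e_k\in E^n(M)$ with $\rho_k(e_k)\neq 0$. Since $\Ext$ commutes with products in its second variable, $e=(e_1,e_2,\dots)$ is an element of $E^n(M^\N)$. For every $k$, its image in $\Ext^n_R(R/\fa^k,M^\N)$ has nonzero $k$th coordinate. Hence $e$ has nonzero image in the direct limit $H^n_\fa(M^\N)$, a contradiction.
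\end{prf}

This already answers Question \ref{1.2} in cohomological dimension one.

\begin{theorem}\label{2.3}
\begin{enumerate}
\item[(i)] Let $\fb$ be an ideal with $\cd(\fa,R/\fb)\leq c$, where $c\geq 0$. A $c$-finite module $M$ with $\fb M=0$ is $n$-finite for every $n$.
\item[(ii)] If $\cd(\fa,R)\leq 1$, then $\Cof$ is an abelian subcategory of $\mathcal{M}(R)$.
\end{enumerate}
\end{theorem}

\begin{prf}
(i): By \eqref{eq:cd}, $H^n_\fa(M^\N)=0$ for all $n>c$. Apply Lemma \ref{2.2} repeatedly.

(ii): Let $f:M\to N$ be a homomorphism of cofinite modules. Its kernel is $1$-finite by Lemma \ref{2.1} (ii), hence cofinite by (i) with $\fb=0$. By Lemma \ref{2.1} (iii), $\im f\cong M/\ker f$ is cofinite, and then so is $\coker f=N/\im f$.
\end{prf}

For the other cases we need Melkersson's criterion \cite[Proposition 4.1]{Me2}, which has a short direct proof.

\begin{lemma}\label{2.4}
A $0$-finite torsion module $M$ whose support consists of maximal ideals is artinian and cofinite.
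\end{lemma}

\begin{prf}
The submodule $(0:_M\fa)$ has finite length and is essential in $M$. So $M$ embeds in a finite direct sum of injective hulls of simple modules, and is artinian.

If $M$ is not cofinite, replace it by a minimal non-cofinite submodule. As $M$ is not finitely generated, $M\neq(0:_M\fa)$, so $(0:_Mx)\neq M$ for some $x\in\fa$. By minimality $(0:_Mx)$ is cofinite. Then $xM\cong M/(0:_Mx)$ is not cofinite, by Lemma \ref{2.1} (iii), and so $xM=M$. This contradicts Lemma \ref{2.1} (iv).
\end{prf}

Each of the three hypotheses of Theorem \ref{1.4} implies $(*)$. For $\cd(\fa,R)\leq 1$ this follows from \eqref{eq:cd}, and for $\dim(R/\fa)\leq 1$ it is clear. If $\dim(R)\leq 2$, then either $\fa\subseteq\fq$ and $\cd(\fa,R/\fq)=0$, or $\dim R/(\fa+\fq)<\dim R/\fq\leq 2$.

\begin{theorem}\label{2.5}
If $(*)$ holds, then every $1$-finite torsion module is cofinite. Consequently, $\Cof$ is an abelian subcategory of $\mathcal{M}(R)$.
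\end{theorem}

\begin{prf}
Call a module \emph{bad} if it is $1$-finite and torsion but not cofinite. Suppose there is a bad module, and choose one, $M$, whose annihilator $\fq$ is maximal among the annihilators of bad modules.

Let $N\subseteq M$ be bad and let $x\in R\setminus\fq$. The module $(0:_Nx)$ is $1$-finite by Lemma \ref{2.1} (ii), and it is killed by $\fq+Rx\supsetneq\fq$. From the choice of $\fq$ and Lemma \ref{2.1} (iii) we get:
\begin{equation}\label{eq:bad}
(0:_Nx)\text{ is cofinite, and }xN\cong N/(0:_Nx)\text{ is bad.}
\end{equation}
In particular, for $x,y\notin\fq$ the module $yxM$ is bad, hence nonzero. So $\fq$ is prime. Theorem \ref{2.3} (i) rules out $\cd(\fa,R/\fq)\leq 1$. Thus $(*)$ gives $\dim R/(\fa+\fq)\leq 1$.

The non-maximal primes in $\Supp_R(M)$ are therefore minimal over $\fa+\fq$. So there are finitely many of them, say $\fp_1,\dots,\fp_t$ with $t\geq 0$. By Lemma \ref{2.4}, applied over $R_{\fp_j}$, each $M_{\fp_j}$ is an artinian $R_{\fp_j}$-module. Hence we can choose a bad submodule $N\subseteq M$ for which $(N_{\fp_1},\dots,N_{\fp_t})$ is minimal under componentwise inclusion.

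Since $M\neq(0:_M\fa)$, there is an $x\in\fa\setminus\fq$. By \eqref{eq:bad}, $xN$ is bad, so $(xN)_{\fp_j}=N_{\fp_j}$ for all $j$. Thus the support of $N/xN$ consists of maximal ideals. The exact sequence $E^0(N)\to E^0(N/xN)\to E^1(xN)$ shows that $N/xN$ is $0$-finite, so it is cofinite by Lemma \ref{2.4}. Now \eqref{eq:bad} and Lemma \ref{2.1} (iv) show that $N$ is cofinite, a contradiction.

The last assertion follows as in Theorem \ref{2.3} (ii).
\end{prf}

\section{Questions 1.1 and 1.3}

We extend the notation $E^i(X)=H^i(\RHom_R(R/\fa,X))$ to complexes, and write $\tau$ for the canonical truncations in cohomological degrees. Fix generators $a_1,\dots,a_r$ of $\fa$. The \v{C}ech complex $C$ on them consists of flat modules in degrees $0,\dots,r$. For every complex $X$, the complex $\RG(X)$ has torsion cohomology, and by \cite[Propositions 3.1.2 and 3.2.2]{Li},
\begin{equation}\label{eq:cech}
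\RG(X)\simeq C\otimes_RX\qquad\text{and}\qquad E^i(\RG(X))\cong E^i(X).
\end{equation}
In particular, if $X\in\D^f_\square(R)$, then $\RG(X)$ is a bounded cofinite complex.

Given Theorem \ref{2.5}, the passage to complexes is formal. The argument is a form, without spectral sequences, of the one in \cite[Section 2]{YS}.

\begin{theorem}\label{3.1}
Let $X\in\D_\sqsubset(R)$.
\begin{enumerate}
\item[(i)] If every $H^j(X)$ is cofinite, then $X$ is cofinite.
\item[(ii)] If $(*)$ holds and $X$ is cofinite, then every $H^j(X)$ is cofinite.
\end{enumerate}
\end{theorem}

\begin{prf}
In both parts all $H^j(X)$ are torsion. Suppose that $H^j(X)$ is cofinite for all $j<s$. By induction on the number of its nonzero cohomology modules, $\tau^{<s}X$ is cofinite. The triangle $\tau^{<s}X\to X\to\tau^{\geq s}X\to$ then shows that $E^i(X)$ is finitely generated if and only if $E^i(\tau^{\geq s}X)$ is.

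(i): Given $i$, take $s>i$. Then $E^i(\tau^{\geq s}X)=0$.

(ii): Otherwise, let $s$ be the least integer such that $H:=H^s(X)$ is not cofinite. All $E^i(\tau^{\geq s}X)$ are finitely generated. Since $E^i(\tau^{>s}X)=0$ for $i\leq s$, the triangle $\Sigma^{-s}H\to\tau^{\geq s}X\to\tau^{>s}X\to$ gives embeddings
$$E^0(H)\hookrightarrow E^s(\tau^{\geq s}X)\qquad\text{and}\qquad E^1(H)\hookrightarrow E^{s+1}(\tau^{\geq s}X).$$
So $H$ is $1$-finite, contrary to Theorem \ref{2.5}.
\end{prf}

\begin{lemma}\label{3.2}
\begin{enumerate}
\item[(i)] For every complex $X$, one has $H^i_\fa(X)\cong H^i_\fa(\tau^{\geq i-r}\tau^{\leq i}X)$.
\item[(ii)] Let $D$ be a dualizing complex and $Y\in\D^f(R)$. Then $Z:=\RHom_R(Y,D)$ belongs to $\D^f(R)$, and $\RHom_R(Y,\RG(D))\simeq\RG(Z)$.
\end{enumerate}
\end{lemma}

\begin{prf}
(i): The complex $C\otimes_R\tau^{>i}X$ has cohomology only in degrees greater than $i$, and $C\otimes_R\tau^{<i-r}X$ only in degrees less than $i$. Use the two truncation triangles.

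(ii): The first assertion is part of \cite[Chapter V, Proposition 2.1]{Ha2}. Take $D$ to be a bounded complex of injective modules; then so is $C\otimes_RD$. We claim that the natural map $C\otimes_R\Hom_R(Y,D)\to\Hom_R(Y,C\otimes_RD)$ is a quasi-isomorphism. As $C$ and $D$ are bounded, we may replace them by a localization $R_x$ and an injective module $I$. The maps on cohomology are then $\Hom_R(H^j(Y),I)_x\to\Hom_R(H^j(Y),I_x)$. These are bijective because $H^j(Y)$ is finitely generated.
\end{prf}

\begin{prf}[Proof of Theorem \ref{1.4}]
Part (i) is Theorem \ref{2.5}, and (iii) is Theorem \ref{3.1}. In (ii) we may assume that $X$ is bounded, by Lemma \ref{3.2} (i). Then $\RG(X)$ is a bounded cofinite complex, and (iii) applies. Part (iv) follows from (ii) and Lemma \ref{3.2} (ii).
\end{prf}

Lemma \ref{3.2} does not use $(*)$. Its two parts show that (iv) holds whenever (ii) holds for bounded complexes, which contains \cite[Theorem 3.5 (ii)]{DFT1}.

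\section{Correlation between the three questions}

The remaining results of \cite{DFT1} refer to the $\fa$-adic completion $\widehat R$, so here we need the basic properties of derived completion $\LL:\D(R)\to\D(\widehat R)$. We claim no novelty for the arguments in this section.

By \cite[(0.3) and the Corollary after $(0.3)^*$]{AJL}, there are isomorphisms in $\D(R)$
$$\LL(X)\simeq\RHom_R(C,X)\qquad\text{and}\qquad\RG(\LL(X))\simeq\RG(X).$$
Hence $\LL$ preserves boundedness, and $E^i(\LL(X))\cong E^i(X)$ by \eqref{eq:cech}. A module $H$ is \emph{derived complete} if $\RHom_R(R_x,H)\simeq 0$ for all $x\in\fa$. We use three facts from \cite[Tags 091N and 0G1U]{St}: the module $\widehat R$ and the cohomology modules of $\RHom_R(C,X)$ are derived complete; derived complete modules are closed under finite sums and cokernels; and a derived complete module with $H=\fa H$ is zero. Consequently, a derived complete $\widehat R$-module $H$ is finitely generated whenever $H/\fa H$ is, as one sees by lifting generators.

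The next lemma is contained in \cite[Theorem 7.4]{WW}; see also \cite{PSY}.

\begin{lemma}\label{4.1}
For $X\in\D_\square(R)$, all $E^i(X)$ are finitely generated if and only if $\LL(X)\in\D^f_\square(\widehat R)$.
\end{lemma}

\begin{prf}
If $H$ is a finitely generated $\widehat R$-module, then each $E^i(H)$ is finitely generated over $\widehat R/\fa\widehat R=R/\fa$. This gives the ``if'' part.

For the converse, let $Z$ be a bounded $\widehat R$-complex with derived complete cohomology and with all $E^i(Z)$ finitely generated. We show that $Z\in\D^f(\widehat R)$, by induction on the number of its nonzero cohomology modules. Let $H=H^s(Z)$ be the highest one, and let $K$ be the Koszul complex on $a_1,\dots,a_r$. The proof of Lemma \ref{2.1} (i) applies with $Z$ in place of $M$, and the homology of $K$ is bounded, finitely generated and killed by $\fa$. So $\Hom_R(K,Z)$ has finitely generated cohomology. Its cohomology in degree $s+r$ is $H/\fa H$, whence $H$ is finitely generated over $\widehat R$. By the first paragraph, the induction hypothesis now applies to $\tau^{<s}Z$.
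\end{prf}

\begin{corollary}[{\cite[Theorem 2.1 (i) and Corollary 4.2]{DFT1}}]\label{4.2}
\
\begin{enumerate}
\item[(i)] A torsion module $M$ is cofinite if and only if $H^\fa_i(M):=H_i(\LL(M))$ is finitely generated over $\widehat R$ for $0\leq i\leq\cd(\fa,R)$.
\item[(ii)] If $R=\widehat R$, then $X\in\D_\square(R)$ is cofinite if and only if $X\simeq\RG(Z)$ for some $Z\in\D^f_\square(R)$. If $R$ also has a dualizing complex $D$, this is equivalent to $X\simeq\RHom_R(Y,\RG(D))$ for some $Y\in\D^f_\square(R)$.
\end{enumerate}
\end{corollary}

\begin{prf}
(i): Since $C$ has no cohomology above degree $\cd(\fa,R)$, we have $H_i(\RHom_R(C,M))=0$ for $i>\cd(\fa,R)$. Apply Lemma \ref{4.1}.

(ii): If $X$ is cofinite, its cohomology is torsion, so $X\simeq\RG(X)\simeq\RG(\LL(X))$, and Lemma \ref{4.1} applies. The converse was noted after \eqref{eq:cech}. The last assertion follows from Lemma \ref{3.2} (ii), because $\RHom_R(-,D)$ is a duality on $\D^f_\square(R)$.
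\end{prf}

\begin{theorem}[{\cite[Theorems 3.3 and 4.3]{DFT1}}]\label{4.3}
For an arbitrary ideal $\fa$, consider the statements:
\begin{enumerate}
\item[(i)] Questions \ref{1.1} and \ref{1.2} have positive answers.
\item[(ii)] $H^i_\fa(X)$ is cofinite for all $X\in\D^f(R)$ and all $i$.
\item[(iii)] Question \ref{1.3} has a positive answer for complexes in $\D_\square(R)$.
\end{enumerate}
Then {\rm (iii)} $\Rightarrow$ {\rm (i)} $\Rightarrow$ {\rm (ii)}. If $R=\widehat R$, then also {\rm (ii)} $\Rightarrow$ {\rm (iii)}.
\end{theorem}

\begin{prf}
(iii) $\Rightarrow$ (i): Apply (iii) to $\RG(M)$ with $M$ finitely generated, and to the mapping cone of a homomorphism of cofinite modules. Both are bounded cofinite complexes.

(i) $\Rightarrow$ (ii): Cofinite modules are always closed under extensions, and here also under kernels and cokernels. So the complexes whose local cohomology modules are all cofinite form a triangulated subcategory. It contains the finitely generated modules, hence $\D^f_\square(R)$, and hence $\D^f(R)$ by Lemma \ref{3.2} (i).

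(ii) $\Rightarrow$ (iii): Combine Corollary \ref{4.2} (ii) with Theorem \ref{3.1} (i).
\end{prf}

\end{document}
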